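\documentclass[10pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{parn}{}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hL}{\widehat{L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Common affine bundles over projective surfaces}
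\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two smooth complex projective surfaces are the bases of affine-space bundles with the same total space. For rational surfaces this happens if and only if they are homeomorphic. We deduce that smooth affine varieties which are affine-space bundles over rational surfaces of Picard rank at most ten, for instance over del Pezzo surfaces, are classified up to stable isomorphism by their dimension, their cohomology ring and their Chern classes.
\end{abstract}

\maketitle

\section*{Introduction}

Two complex affine varieties $W$ and $W'$ are called \emph{stably isomorphic} if $W\times\A^n\simeq W'\times\A^n$ for some $n$. The classical source of stable isomorphisms is Danielewski's fiber product \cite{Dan,Fie}, which compares two affine-space bundles over one base. It underlies the work on cancellation for $\A^1$-fibered surfaces \cite{FKZ,Dub20}. It is also how Dubouloz \cite{Dub15} showed that a rigid affine cubic surface can have a cylinder which is flexible in codimension one. In all these cases the common base is a curve, usually non separated.

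To understand stable isomorphism one must also know how much of the base is remembered by the total space. Call \emph{affine bundle} a Zariski locally trivial $\A^n$-bundle, $n\geq0$, and say that two smooth varieties $X$ and $X'$ are \emph{equivalent} if there are affine bundles $X\leftarrow Z\rightarrow X'$ with the same total space. By Jouanolou \cite{Jou}, a projective variety $X$ has \emph{models}, that is, affine bundles $W\to X$ with $W$ affine. Two smooth projective varieties are equivalent exactly when they have stably isomorphic models. Equivalent projective curves are isomorphic. In this article we solve the problem for projective surfaces.

\begin{thm}\label{thm:main}
Two smooth complex projective surfaces $X$ and $X'$ are equivalent if and only if one of the following holds:

a) they are isomorphic,

b) they are rational and homeomorphic,

c) they admit $\PP^1$-fibrations of the same logarithmic type over a curve of positive genus.
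\end{thm}

\noindent The logarithmic type consists of the degenerate fibers, with first order data along their components, and of one parity (Definition \ref{def:log}). So an irrational ruled surface keeps part of its moduli, while a rational surface loses all of them. In particular, any two surfaces obtained from $\PP^2$ by $n$ blow-ups, possibly infinitely near, have a common affine bundle.

Our equivalences are explicit enough for their effect on cohomology to be computed. This gives an algebraic counterpart of Mazur's theorem \cite{Maz} that tangentially homotopy equivalent closed manifolds become diffeomorphic after multiplication by a Euclidean space.

\begin{thm}\label{thm:mazur}
Let $W$ and $W'$ be models, of the same dimension, of smooth projective rational surfaces of Picard rank at most $10$. Then $W$ and $W'$ are stably isomorphic if and only if there is an isomorphism of graded rings $H^*(W,\Z)\simeq H^*(W',\Z)$ which preserves the Chern classes of the tangent bundles.
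\end{thm}

\noindent For example, attach to a smooth cubic surface $V\subset\PP^3$ the affine fivefold of rank one idempotent $4\times4$ matrices whose image is a point of $V$. All these fivefolds are stably isomorphic.

The closest earlier result is due to Asok and Morel \cite{AM}, who proved that homeomorphic smooth projective rational surfaces are $\A^1$-weakly equivalent. They move the blown-up points in smooth proper families over $\A^1$, which gives weak equivalences but no isomorphism of varieties. Since affine bundles are $\A^1$-weak equivalences, case b) of Theorem \ref{thm:main} strengthens their theorem. The recent counterexamples to cancellation for affine spaces of dimension at least four \cite{OAI,ADWW} go in the other direction: they distinguish varieties within one stable class. We do not settle the remaining case of $\A^3$.

The surfaces to be compared have no evident common base, so a fiber product is not enough. We use a gluing principle instead, valid in every dimension. An equivalence between the complements of two divisors extends across them, after adding variables, as soon as it is compatible with an isomorphism of formal neighborhoods in suitable models. The idea that infinitesimal data along a divisor control stable isomorphism comes from Asanuma \cite{Asa} and from Dubouloz, Moser-Jauslin and Poloni \cite{DMJP}, who treat fibers of fibrations in affine spaces. Here no fibration is required. We apply the principle to the boundary of an affine plane inside a rational surface, in order to move a blown-up point within that plane.

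The first section collects facts on affine bundles and proves that the conditions of Theorem \ref{thm:main} are necessary. The second constructs the data to be glued. The last one states the gluing principle, derives both theorems from it, and proves it.

\section{Preliminaries on affine bundles and their bases}

\subsection{Equivalences and models}

\begin{parn}
All varieties are smooth, irreducible and defined over $\C$, and cohomology has integer coefficients. An affine bundle over an affine variety is isomorphic to a vector bundle \cite{BCW}. For $V$ smooth and affine, every vector bundle on $V\times\A^n$ is pulled back from $V$ \cite{Lin}. It follows that a composition of affine bundles is an affine bundle.

We call a pair of affine bundles $X\leftarrow Z\rightarrow X'$ an \emph{equivalence} and write $X\sim X'$. Equivalences are composed by fiber products, and they induce isomorphisms on cohomology rings and on $K_0$.

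Let $H$ be a very ample line bundle on a projective variety $X$ and let $\sigma_1,\dots,\sigma_N$ span $H^0(X,H)$. Then
\[
J(\sigma)=\Big\{(b_1,\dots,b_N)\in(H^{-1})^{\oplus N}\ \Big|\ \sum\sigma_ib_i=1\Big\}
\]
is a model of $X$, because $(\sigma_ib_j)$ embeds it as a closed subvariety of the space of $N\times N$ matrices. The link with cancellation is the following form of Danielewski's argument.
\end{parn}

\begin{lem}\label{lem:dan}
Let $W\leftarrow Z\rightarrow W'$ be an equivalence between affine varieties. If the pull-backs of $T_W$ and $T_{W'}$ have the same class in $K_0(Z)$, then $W$ and $W'$ are stably isomorphic.
\end{lem}

\begin{proof}
Adding a complementary bundle to the vector bundle $Z\to W$, we may assume that $Z=W\times\A^n$. Now $Z\to W'$ is a vector bundle whose class in $K_0(W')=K_0(Z)$ is $[T_Z]-[T_{W'}]=n$. Since $W'$ is affine, this bundle is stably trivial.
\end{proof}

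\subsection{What an equivalence remembers}

\begin{parn}\label{par:fibers}
Let $\pi:X\to C$ be a $\PP^1$-fibration on a projective surface. For $c\in C$ write $\pi^*c=\sum m_iF_i$. The reduced fiber $F=\bigcup F_i$ is a tree of smooth rational curves with normal crossings. Let $s_i$ be the canonical section of $\mathcal{L}_i=\cO_X(F_i)$ and let $t$ be a local parameter at $c$. Then $\tau=t^{-1}\prod s_i^{m_i}$ generates $\bigotimes\mathcal{L}_i^{m_i}$ near $F$.

Every fiber has a component of multiplicity one. Having chosen such a component $E_c$ in each fiber, one can contract all the other components. This gives a morphism $\beta:X\to\PP(\cE)$, where $\cE$ is a vector bundle of rank two on $C$.
\end{parn}

\begin{defn}\label{def:log}
Let $\pi:X\to C$ and $\pi':X'\to C$ be $\PP^1$-fibrations. A \emph{logarithmic isomorphism} between their fibers over $c$ consists of an isomorphism $\theta_c:F\to F'$, with $\theta_c(F_i)=F_i'$ and $m_i=m_i'$, and of isomorphisms $\mathcal{L}_i|_F\simeq\theta_c^*\mathcal{L}'_i|_{F'}$ which carry each $s_i$ to $s_i'$ and $\tau$ to $\tau'$.

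The fibrations have the \emph{same logarithmic type} if there are logarithmic isomorphisms for all $c$, and components $E_c$ of multiplicity one, such that the contractions $X\to\PP(\cE)$ and $X'\to\PP(\cE')$ defined by the $E_c$ and the $\theta_c(E_c)$ satisfy $\deg\cE\equiv\deg\cE'\pmod 2$.
\end{defn}

\noindent The choice of $t$ plays no role, and two smooth fibers are always logarithmically isomorphic.

\begin{lem}\label{lem:nec}
Equivalent projective surfaces satisfy one of the conditions of Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
Let $p:Z\to X$ and $p':Z\to X'$ be affine bundles. If $X$ is not uniruled, then $p$ is constant on the fibers of $p'$, so it factors through a surjection $X'\to X$. Then $X'$ is not uniruled either, and the same argument gives an inverse morphism.

So we may assume that both surfaces are birationally ruled. They have the same first Betti number. If it is zero, they are rational, and their intersection forms have the same rank and parity. A rational surface is homeomorphic to $S^2\times S^2$ or to $\C\PP^2\#n\overline{\C\PP^2}$, so b) holds.

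Otherwise there are $\PP^1$-fibrations $X\to C$ and $X'\to C'$ over curves of positive genus. The morphism $Z\to C$ is constant on affine spaces and on rational curves, so it factors through $X'$ and then through $C'$. By symmetry we may identify $C$ with $C'$ in such a way that $p$ and $p'$ are $C$-morphisms.

Fix $c\in C$. The components of the fiber of $Z$ over $c$ are $Z_i=p^{-1}(F_i)=p'^{-1}(F_i')$. Hence $F$ and $F'$ have the same dual graph and the same multiplicities, and we may assume that they are reducible. The identifications
\begin{equation}\label{eq:ident}
p^*\mathcal{L}_k=\cO_Z(Z_k)=p'^*\mathcal{L}'_k
\end{equation}
respect the $s_k$ and $\tau$. The preimage of a node $o$ of $F$ is an affine space, and it is also the preimage of a node $o'$ of $F'$. Units on an affine space are constant, so \eqref{eq:ident} descends to isomorphisms $\lambda_{k,o}:\mathcal{L}_k|_o\to\mathcal{L}'_k|_{o'}$. We now construct the required data on each $F_i$, with the values $\lambda_{k,o}$ at the nodes.

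Suppose that $F_i$ contains at least two nodes. The complements of the nodes in $F_i$ and in $F_i'$ receive no non constant morphism from $\A^1$. So $p'=\theta_i\circ p$ on $Z_i$ for an isomorphism $\theta_i:F_i\to F_i'$, and \eqref{eq:ident} descends to $F_i$.

Suppose that $F_i$ contains a single node $o\in F_i\cap F_j$. Then $\mathcal{L}_j|_o=T_oF_i$, and we choose $\theta_i$ with $\theta_i(o)=o'$ and with derivative $\lambda_{j,o}$ at $o$. For $k\neq i$, the isomorphism $\mathcal{L}_k|_{F_i}\simeq\theta_i^*\mathcal{L}'_k$ which carries $s_k$ to $s_k'$ then has the value $\lambda_{k,o}$ at $o$. For $k=i$ both bundles have degree $-m_j/m_i$, and we take the isomorphism with value $\lambda_{i,o}$ at $o$.

These data glue on $F$. They carry $\tau$ to a constant multiple of $\tau'$, and the constant is $1$, as one sees at a node. So we have a logarithmic isomorphism $\theta_c$.

It remains to check the parity. Choose the $E_c$ arbitrarily, and let $\zeta\in H^2(X)$ and $\zeta'\in H^2(X')$ be the pull-backs of the tautological classes of $\PP(\cE)$ and $\PP(\cE')$. The isomorphism $\phi:H^2(X')\to H^2(X)$ induced by $Z$ matches the fiber components and multiplies the intersection form by a sign $\varepsilon$. So $\varepsilon\phi(\zeta')-\zeta$ is orthogonal to all fiber components, hence is an integral multiple of the class of a fiber. Therefore $\deg\cE'\equiv\zeta'^2\equiv\zeta^2\equiv\deg\cE\pmod2$.
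\end{proof}

\section{Construction of matched equivalences}

In this section we define the compatibility needed for gluing. We then verify it for blow-ups of rational surfaces and for $\PP^1$-fibrations of the same logarithmic type.

\subsection{Matched equivalences}

\begin{parn}\label{par:notation}
Let $D\subset X$ be a nonempty reduced divisor, let $U=X\setminus D$, and let $W=\Spec A$ be a model of $X$. We denote by $I\subset A$ the invertible ideal of the preimage of $D$, and by $L=\bigcup_nI^{-n}$ the coordinate ring of the preimage of $U$. Let $\hA$ be the $I$-adic completion of $A$, and put $\hI=I\hA$ and $\hL=\hA\otimes_AL=\bigcup_n\hI^{-n}$. Note that $L/I^n=\hL/\hI^n$ for every $n\in\Z$. The map $L\to\hL$ defines a point $\iota\in U(\hL)$. We use primes for the same objects attached to a second pair $(X',D')$.
\end{parn}

\begin{defn}\label{def:matched}
An equivalence $U\leftarrow Z_0\rightarrow U'$ is \emph{matched} along $D$ and $D'$ if there are models $W$, $W'$ and an isomorphism of $\C$-algebras $\hA\simeq\hA'$, carrying $\hI$ onto $\hI'$, with the following property: under the resulting identification $\hL=\hL'$, the points $\iota$ and $\iota'$ are the images of one point of $Z_0(\hL)$.
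\end{defn}

\begin{parn}\label{par:elem}
Most of our matched equivalences arise as follows. Let $q:U\to B\times\PP^1$ and $q':U'\to B\times\PP^1$ be affine bundles, and let $g:\A^r\to\SL_2$ be a morphism. Then
\[
Z_g=\{(u,w,u')\in U\times\A^r\times U'\mid q'(u')=g(w)\cdot q(u)\}
\]
is an affine bundle over $U\times\A^r$ and over $\A^r\times U'$, hence an equivalence between $U$ and $U'$.

Suppose that $(\hA,\hI)\simeq(\hA',\hI')$ and that $q'(\iota')=h\cdot q(\iota)$, where $h$ is a product of $r$ elementary matrices over $\hL$. Replacing their off-diagonal entries by variables gives a morphism $g$ for which $Z_g$ is matched. Recall that a matrix in $\SL_2$ whose upper left entry is a unit is a product of elementary matrices.
\end{parn}

\subsection{Moving a point on a rational surface}

\begin{parn}
Let $S$ be a projective rational surface. A \emph{chart} is an open subset $V\simeq\A^2$ of $S$ with coordinates $(x,y)$. Its complement $D$ is a divisor whose components generate $H^2(S)$. The closure of the line $\ell=\{y=0\}$ meets $D$ in a single point $\infty$. We call $\ell$ a \emph{good line} if $y$ and $1/x$ are regular at $\infty$ and $1/x$ vanishes on $D$ near $\infty$.
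\end{parn}

\begin{lem}\label{lem:chain}
If $S\not\simeq\PP^2$, then any two points of $S$ are joined by a chain of good lines.
\end{lem}

\begin{proof}
Consider first the Hirzebruch surface $\F_n$, with disjoint sections $\Sigma_\pm$ of self-intersection $\pm n$. The complement of a fiber and of one of these sections is a chart, in which the remaining fibers are good lines. So each fiber is covered by two good lines. In a chart containing an open subset of $\Sigma_-$, let $x$ be the coordinate on the base and let $y$ be the fiber coordinate vanishing on $\Sigma_-$. Then $(1/x,x^ny)$ are local coordinates at $\infty$. So $\Sigma_-$ is covered by two good lines as well, and the lemma holds for $\F_n$.

It now suffices to pass from $S$ to its blow-up at a point $o$. Every good line $\ell\subset V$ lifts isomorphically to a good line of $\Bl_oS$. Indeed, one uses the coordinates
\[
(x,y)\ \text{ if }o\notin V,\qquad
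\Big(\frac{x-a}{y-b},\,y\Big)\ \text{ if }o=(a,b),\ b\neq0,\qquad
\Big(x,\,\frac{y}{x-a}\Big)\ \text{ if }o=(a,0).
\]
In the last two cases the boundary acquires the proper transform of $\{y=b\}$ or of $\{x=a\}$. This curve avoids $\infty$, since $y$ and $1/x$ vanish there. Finally, $o$ lies in some chart, with coordinates $(x,y)$ which we may center at $o$. The coordinates $(x/y,y)$ and $(y/x,x)$ then give two good lines which cover the exceptional curve.
\end{proof}

\begin{lem}\label{lem:move}
Let $o$ and $o'$ be distinct points of a good line in a chart $V=S\setminus D$. Then there is an equivalence between $\Bl_oV$ and $\Bl_{o'}V$ which is matched along $D\subset\Bl_oS$ and $D\subset\Bl_{o'}S$, by an isomorphism of completions over $S$.
\end{lem}

\begin{proof}
We may assume that $o=(0,0)$ and $o'=(1,0)$. Let $J=\Spec A_0$ be a model of $S$ and let $I_0$ be the ideal of the preimage of $D$. The ideal of the fiber over $o$ is comaximal with $I_0$, so it has generators $f_1,\dots,f_N$ with $f_1\in1+I_0$. They define a closed embedding of $J\times_S\Bl_oS$ in $J\times\PP^{N-1}$. Pulling back the standard model of $\PP^{N-1}$ gives a model $W$ of $\Bl_oS$, which is a product with $\A^{N-1}$ over $\{f_1\neq0\}\subset J$. Hence $\hA$ is the $I_0$-adic completion of a polynomial ring in $N-1$ variables over $A_0$. The same construction for $o'$, with the same $N$, gives $\hA'=\hA$.

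The maps $q=[x:y]$ and $q'=[x-1:y]$ make $\Bl_oV$ and $\Bl_{o'}V$ into line bundles over $\PP^1$. Since $\ell$ is good, the restriction of $1/x$ to $\overline\ell\setminus\{o\}$ is a section of the image of the ideal sheaf of $D$. The open set $\{f_1\neq0\}\subset J$ is affine and lies over $S\setminus\{o\}$. So there is an element $\epsilon\in I_0A_0[1/f_1]$ which restricts to $1/x$ on the preimage of $\overline\ell$.

Thus $\epsilon\in\hI$, and $\epsilon x-1=cy$ for some $c\in\hL$. Let $\rho\in1+\hI$ be the square root of $1-\epsilon$. Then
\[
\begin{pmatrix}\rho&c\rho^{-1}\\0&\rho^{-1}\end{pmatrix}\begin{pmatrix}x\\y\end{pmatrix}=\rho^{-1}\begin{pmatrix}x-1\\y\end{pmatrix},
\]
and \S\ref{par:elem} applies with $B$ a point.
\end{proof}

\noindent The next lemma is needed only for Theorem \ref{thm:mazur}.

\begin{lem}\label{lem:reflect}
Let $q:U=X\setminus D\to\PP^1$ be an affine bundle. Suppose that, for some model of $X$, the point $q(\iota)$ is given by a unimodular vector $v\in\hL^2$. Then $U$ has a self-equivalence which acts by $-1$ on $H^2(U)$ and is matched along $D$ by the identity of $\hA$.
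\end{lem}

\begin{proof}
For $w\in\A^2$, let $g(w)\in\SL_2$ be the transvection $v\mapsto v+\det(v,w)\,w$. Put
\[
Z_0=\{(u,w,u')\in U\times\A^2\times U\mid q(u')\neq g(w)\cdot q(u)\}.
\]
The complement of the diagonal in $\PP^1\times\PP^1$ is an $\A^1$-bundle over each factor, and $\cO(1,1)$ is trivial on it. So $Z_0$ is an equivalence acting by $-1$ on $H^2(U)=H^2(\PP^1)$. Choose $w\in\hL^2$ with $\det(v,w)=1$. Then $\det(v,g(w)v)=1$, so $(\iota,w,\iota)\in Z_0(\hL)$.
\end{proof}

\subsection{Fibrations of the same logarithmic type}

\begin{parn}\label{par:JF}
Let $X\to C$ and $X'\to C$ have the same logarithmic type, where $C$ now has any genus. We keep the notation of \S\ref{par:fibers} and Definition \ref{def:log}. By the parity condition we may twist $\cE'$ so that $\det\cE\simeq\det\cE'$. A sufficiently negative line bundle $\mathcal{M}$ is then a sub-bundle of both $\cE$ and $\cE'$, with the same quotient $\mathcal{N}$. Let $\Delta\subset C$ be a nonempty finite set outside which both fibrations are smooth and $\mathcal{M}$, $\mathcal{N}$ are trivial.

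Let $H$ be an ample line bundle on $X$. Numerically it is a combination of the tautological class and of fiber components. The same combination on $X'$, plus a large multiple of a fiber, is an ample class $H'$ with the same degrees as $H$ on corresponding components. Since the reduced fibers are trees of rational curves, $H|_F\simeq\theta_c^*H'|_{F'}$.

After taking a common multiple, $H$ and $H'$ are very ample and their global sections surject onto those of their restrictions to the reduced fibers over $\Delta$. Let $J=J(\sigma)$ and $J'=J(\sigma')$ be models defined by spanning systems of the same length $N$. For $c\in\Delta$, the two resulting surjections $\C^N\to H^0(F,H|_F)$ differ by an element of $\mathrm{GL}_N(\C)$. So $\theta_c$ lifts to an isomorphism $J|_F\simeq J'|_{F'}$.
\end{parn}

\noindent The following is an instance of the uniqueness of logarithmically smooth liftings of affine schemes \cite{Kat}. We give a direct argument.

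\begin{lem}\label{lem:formal}
The isomorphism $J|_F\simeq J'|_{F'}$ extends to an isomorphism over $C$ between the formal completions of $J$ and $J'$ along these divisors.
\end{lem}

\begin{proof}
Replace $C$ by an affine neighborhood of $c$ on which $c$ is the divisor of $t$. Let $r$ be the number of components of $F$, and let $T\subset\mathbb{G}_m^r$ be the kernel of the character $(m_1,\dots,m_r)$. It is a torus, as some $m_i$ equals $1$. Let $\widetilde J\to J$ be the $T$-torsor of tuples $(e_i)$ of frames of the $\mathcal{L}_i$ such that $\prod e_i^{m_i}=\tau$. It is an affine variety. The functions $z_i=s_i/e_i$ define a $T$-equivariant morphism $z:\widetilde J\to\A^r$, and $\prod z_i^{m_i}=t$.

This morphism is smooth at every point over $F$. Indeed, the $z_i$ which vanish at such a point have independent differentials. There is at least one of them, so the action of $T$ provides all the other coordinate directions. The same holds for $z':\widetilde J'\to\A^r$.

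Let $\widetilde J_n\subset\widetilde J$ and $\widetilde J'_n\subset\widetilde J'$ be defined by $(z_1\cdots z_r)^n$ and $(z_1'\cdots z_r')^n$. The logarithmic isomorphism gives a $T$-equivariant isomorphism $\widetilde J_1\simeq\widetilde J'_1$ over $\A^r$. Suppose that it has been extended to an equivariant $\A^r$-morphism $\widetilde J_n\to\widetilde J'$. By smoothness, the extensions of this morphism to $\widetilde J_{n+1}$ over $\A^r$ form a nonempty affine space under a rational $T$-module. Since $T$ is linearly reductive, one of them is equivariant.

We obtain compatible morphisms $\widetilde J_n\to\widetilde J'_n$. They are isomorphisms, because they are so for $n=1$ and $z_1\cdots z_r$, $z'_1\cdots z'_r$ are not zero divisors. They preserve $t$. Taking $T$-invariants proves the lemma.
\end{proof}

\begin{parn}
Let $B$ be the complement in $C\times\PP^1$ of the graph of a non constant morphism $C\to\PP^1$. This graph is ample, so $B\to C$ is a model with fibers $\A^1$. We fix splittings of the pull-backs of $\cE$ and $\cE'$ to $B$ as $\mathcal{M}\oplus\mathcal{N}$. Put $X_B=X\times_CB$ and $X'_B=X'\times_CB$, and let $D$, $D'$ be the reduced preimages of $\Delta$ in them. Trivializations of $\mathcal{M}$ and $\mathcal{N}$ on $C\setminus\Delta$ identify both complements $U$ and $U'$ with $B^\circ\times\PP^1$, where $B^\circ$ is the preimage of $C\setminus\Delta$ in $B$.
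\end{parn}

\begin{lem}\label{lem:ruled}
There is an equivalence between $U$ and $U'$ which is matched along $D\subset X_B$ and $D'\subset X'_B$.
\end{lem}

\begin{proof}
Take the models $W=J\times_CB$ and $W'=J'\times_CB$. Lemma \ref{lem:formal} identifies $\hA$ and $\hA'$ over $B$. This ring is a product of rings $\hA_c$, $c\in\Delta$, and it suffices to verify the condition of \S\ref{par:elem} on each factor.

Trivialize $\mathcal{M}$ and $\mathcal{N}$ near $c$. The contractions $\beta$ and $\beta'$ then define two points $\alpha,\alpha'\in\PP^1(\hA_c)$. The isomorphism $\theta_c$ descends to an isomorphism between the fibers of $\PP(\cE)$ and $\PP(\cE')$ over $c$. Over $B_c\simeq\A^1$ it becomes an element of $\mathrm{PGL}_2(\cO(B_c))$, which is represented by a product of elementary matrices since $\cO(B_c)$ is Euclidean. Lifting their entries to $\hA_c$ and applying the product to $\alpha$, we may assume that $\alpha\equiv\alpha'$ modulo $\hI$.

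View $\alpha$ and $\alpha'$ as direct summands of $\hA_c^2$. By Nakayama's lemma, a complement $K$ of $\alpha$ is also a complement of $\alpha'$. Consider the automorphism which is the identity on $K$ and projects $\alpha$ onto $\alpha'$ along $K$. It has determinant one and is congruent to the identity modulo $\hI$. So it is a product of elementary matrices. Returning to the trivializations on $C\setminus\Delta$ conjugates all our elementary matrices by a diagonal matrix over $\hL$, which leaves them elementary.
\end{proof}

\section{Moduli forgotten}

\noindent We can now state the gluing principle.

\begin{prop}\label{prop:glue}
Let $U\leftarrow Z_0\rightarrow U'$ be an equivalence matched along $D\subset X$ and $D'\subset X'$. Then there is an equivalence $X\leftarrow Z\rightarrow X'$ such that:

a) the preimages of $D$ and $D'$ in $Z$ coincide, and their components correspond as they do under $\hA/\hI\simeq\hA'/\hI'$,

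b) the projections from the complement of this preimage to $U$ and $U'$ factor through one affine bundle over $Z_0$.
\end{prop}

\noindent We deduce the two theorems before proving it.

\begin{parn}\label{par:proof1}
\emph{Proof of Theorem \ref{thm:main}.} The conditions are necessary by Lemma \ref{lem:nec}. If $X$ and $X'$ have fibrations of the same logarithmic type, then Lemma \ref{lem:ruled} and Proposition \ref{prop:glue} give $X\sim X_B\sim X'_B\sim X'$. This settles c). With $C=\PP^1$ it also shows that $\F_n\sim\F_{n+2}$, which settles b) in Picard rank two. In rank one there is only $\PP^2$.

Let $S\not\simeq\PP^2$ be a projective rational surface. We claim that any two surfaces obtained from $S$ by $k$ successive blow-ups are equivalent. For $k=1$ this follows from Lemmas \ref{lem:chain} and \ref{lem:move} and Proposition \ref{prop:glue}. For $k\geq2$, let $o$ and $o'$ be the first centers of the two sequences, and choose a set $P$ of $k-1$ points of $S\setminus\{o,o'\}$. By induction, applied to $\Bl_oS$ and to $\Bl_{o'}S$, our two surfaces are equivalent to $\Bl_{P\cup\{o\}}S$ and $\Bl_{P\cup\{o'\}}S$. These are blow-ups of $\Bl_PS$ at one point, so the claim follows from the case $k=1$.

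A rational surface of Picard rank $k+2\geq3$ is obtained from some $\F_n$ by $k$ blow-ups. Since $\F_n$ and $\F_{n+1}$ have isomorphic blow-ups at suitable points, all these surfaces are equivalent. \qed
\end{parn}

\begin{parn}\label{par:proof2}
\emph{Proof of Theorem \ref{thm:mazur}.} The condition is clearly necessary. On a rational surface, a class in $K_0$ is determined by its rank and its Chern classes in cohomology. So by Lemma \ref{lem:dan} it suffices to show that every isomorphism between the cohomology rings of two rational surfaces of Picard rank at most $10$ is induced by an equivalence. By Theorem \ref{thm:main}, it is enough to prove, for one surface $X$ of each homeomorphism type, that the group $\Gamma$ of automorphisms of the graded ring $H^*(X)$ induced by self-equivalences is the full group.

We first produce two kinds of elements of $\Gamma$. Let $E\subset X$ be a $(-1)$-curve. Write $X=\Bl_oS$ and choose a chart $V=S\setminus D$ with coordinates $(x,y)$ centered at $o$. The vector $(x,y)$ is unimodular over $\hL$, because $E$ is disjoint from $D$. Lemma \ref{lem:reflect} and Proposition \ref{prop:glue} give a self-equivalence of $X$ which fixes the classes of the components of $D$ and acts by $-1$ on $H^2(\Bl_oV)$. The former classes generate $[E]^\perp$, and $[E]$ restricts to a generator of the latter group. So $\Gamma$ contains the reflection in $[E]$.

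Next let $X_0\to\PP^2$ be a sequence of $n\geq1$ blow-ups, all lying over one point $o$, with exceptional locus $D$. Let $h$ be the class of a line. The complement $\PP^2\setminus\{o\}$ is a line bundle over $\PP^1$, and affine coordinates centered at $o$ form a unimodular vector over $\hL$. The same argument gives a self-equivalence of $X_0$ inducing the reflection in $h$.

Now let $X$ be the blow-up of $\PP^2$ at $n$ general points, $2\leq n\leq9$, with the usual basis $h,e_1,\dots,e_n$. The signature is nonzero, so the automorphisms of $H^*(X)$ are the isometries of $H^2(X)$. By \cite{Wall,Vin}, the subgroup of index two which preserves each half of the positive cone is generated by the reflections in
\[
e_1-e_2,\ \dots,\ e_{n-1}-e_n,\qquad e_n,\qquad
\begin{cases}h-e_1-e_2&\text{if }n=2,\\ h-e_1-e_2-e_3&\text{if }n\geq3.\end{cases}
\]
The classes $e_n$ and $h-e_1-e_2$ are those of $(-1)$-curves, so their reflections lie in $\Gamma$.

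The equivalence $\Bl_oS\sim\Bl_{o'}S$ of \S\ref{par:proof1} is the identity on $H^2(S)$, by Proposition \ref{prop:glue} a). It therefore matches the two exceptional classes up to a sign, which we can correct by a reflection. Moving one point at a time, we get an equivalence matching the usual bases between the blow-ups of $\PP^2$ at any two ordered sets of $n$ distinct points. Apply this to two descriptions of $X$ which differ by a permutation of the points, or by the quadratic transformation centered at the first three. This shows that the remaining generators lie in $\Gamma$. Finally, the reflection in $h$ on $X_0$, transported by an equivalence $X_0\sim X$, exchanges the two halves of the positive cone. So $\Gamma$ is the full group.

Three cases remain. For $\PP^2$, the variety of non incident pairs of a point and a line is a self-equivalence which sends $h$ to $-h$. For $\F_0$, the automorphisms are the signed permutations of the two rulings. They are realized by exchanging the factors and by using the complement of the diagonal as a self-equivalence of one factor. For $\F_1$, the reflections in $h$ and $e_1$ generate the isometry group, which has index two in the full group. The complement of the diagonal in $\F_1\times_{\PP^1}\F_1$ is a self-equivalence which fixes the class of a fiber and reverses degrees on fibers. It acts by $-1$ on $H^4$, so it gives the other coset. \qed
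\end{parn}

\subsection{Proof of Proposition \ref{prop:glue}}

\begin{parn}
We use the notation of \S\ref{par:notation}, and we identify $\hA'=\hA$, $\hI'=\hI$ and $\hL'=\hL$. The variety
\[
Z_1=\Spec L\times_UZ_0\times_{U'}\Spec L'
\]
is an affine bundle over $\Spec L$, over $\Spec L'$ and over $Z_0$. By hypothesis it has an $\hL$-point lifting the natural points of $\Spec L$ and $\Spec L'$. These properties persist if $Z_1$ is replaced by a vector bundle over it. So we may assume that $Z_1\to\Spec L$ is trivial. The coordinate ring of $Z_1$ is then
\[
R=L[w_1,\dots,w_m]=\Sym_{L'}P,
\]
where $P$ is a finitely generated projective $L'$-module. The $\hL$-point is a homomorphism $\gamma:R\to\hL$ which extends the inclusions of $L$ and of $L'$.

We will construct a subring $S_n\subset R$ which is a symmetric algebra over both $A$ and $A'$. Geometrically, it consists of the functions that are bounded on a thin tube around the section $\gamma$.
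\end{parn}

\begin{parn}
\emph{The ring $S_n$.} Embed $R$ in $\hL[[\xi_1,\dots,\xi_m]]$ as an $L$-algebra by $w_i=\gamma(w_i)+\xi_i$. The constant term of $f\in R$ is then $\gamma(f)$. For $n\geq0$ put
\[
\cP_n=\prod_{\alpha\in\mathbb{N}^m}\hI^{-n|\alpha|}\xi^\alpha,\qquad S_n=R\cap\cP_n.
\]
Since $I$ is invertible, $I^k\cP_n=\prod_\alpha\hI^{k-n|\alpha|}\xi^\alpha$ for all $k\in\Z$. In particular, the ring $\cP_n$ is $I$-adically complete. Choose $c_i\in L$ with $c_i-\gamma(w_i)\in\hI^{n+1}$. Expanding a polynomial in powers of $w-c$ instead of $\xi$ does not affect the conditions on its coefficients. Hence
\begin{equation}\label{eq:Sn}
S_n=\bigoplus_\alpha I^{-n|\alpha|}(w-c)^\alpha\simeq\Sym_A\big((I^{-n})^{\oplus m}\big).
\end{equation}
Likewise $IS_n=R\cap I\cP_n$, and $S_n/IS_n$ is the polynomial part of $\cP_n/I\cP_n$.
\end{parn}

\begin{parn}
\emph{The second projection.} Choose finitely many algebra generators $a'$ of $A'$ which include generators of the ideal $I'$. Each $a'-\gamma(a')$ is a polynomial in $\xi$ without constant term. So there is an integer $e\geq0$ such that all these differences lie in $I^2\cP_e$. It follows that $A'\subset\cP_e$ and $I'\cP_e+I^2\cP_e=I\cP_e$. By Nakayama's lemma, $I'\cP_e=I\cP_e$.

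The inclusion of $A'$ thus extends to a continuous homomorphism $\hA'\to\cP_e$, and further to a homomorphism
\[
\mu:\hL=\hA'\otimes_{A'}L'\longrightarrow\bigcup_kI^{-k}\cP_e
\]
which restricts on $L'$ to the inclusion $L'\subset R$. By continuity, the constant term of $\mu(b)$ is $b$. For $f\in R$ put
\[
\delta(f)=f-\mu(\gamma(f)).
\]
The map $\delta$ is $L'$-linear and vanishes on $L'$, and $\delta(f)$ has no constant term. Let $\lambda:\hL[[\xi]]\to\hL^m$ be the map which takes the linear part of a series. Then $\lambda\circ\delta$ induces an $\hL$-linear map
\[
\Theta:P\otimes_{L'}\hL\longrightarrow\hL^m.
\]

We claim that $\Theta$ is bijective. Let $\widehat\Omega$ be the module of continuous differentials of $\hA$ over $\C$, tensored with $\hL$. Put $M=\Omega_R\otimes_{R,\gamma}\hL$. It contains $M_0=\Omega_L\otimes_L\hL$ and $M_0'=\Omega_{L'}\otimes_{L'}\hL$. Since $\hA$ is the completion of both $A$ and $A'$, the map $d\gamma:M\to\widehat\Omega$ restricts to isomorphisms on $M_0$ and on $M_0'$. So its kernel $K$ is a complement of both. Let $\nu:\widehat\Omega\to M_0'$ be the inverse of the second isomorphism. Then
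\[
p\longmapsto dp-\nu\big(d(\gamma(p))\big)
\]
induces an isomorphism from $P\otimes\hL=M/M_0'$ onto $K$. On the other hand, $\lambda|_R$ is a derivation along $\gamma$. It induces a surjection $\overline\lambda:M\to\hL^m$ with kernel $M_0$, hence an isomorphism $K\simeq\hL^m$. The maps $\lambda\circ\mu$ and $\overline\lambda\circ\nu\circ d$ are derivations of $\hL$ which are continuous on $\hA$ and agree on $A'$, so they are equal. Therefore $\Theta$ is the composition of the two isomorphisms just found, which proves the claim.
\end{parn}

\begin{parn}
\emph{A symmetric algebra over $A'$.} We use formal gluing \cite[Theorem 2.6]{Art}: giving a finitely generated $A'$-module amounts to giving finitely generated modules over $L'$ and over $\hA'$ together with an isomorphism between their extensions to $\hL'$. The module is projective if both pieces are. Gluing $P$ and $\hA^m$ by $\Theta$ yields a finitely generated projective $A'$-submodule $\Lambda\subset P$ such that $L'\Lambda=P$ and $\Theta$ induces an isomorphism $\Lambda\otimes_{A'}\hA\simeq\hA^m$.

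Choose $k\geq0$ with $\delta(\Lambda)\subset I^{-k}\cP_e$, and fix $n\geq k+2e+1$. Put
\[
\mathcal{V}=\{f=l+p\mid l\in L',\ p\in I'^{-n}\Lambda,\ \gamma(f)\in\hA\}\subset R.
\]
Since $L'/A'=\hL/\hA$, there is an exact sequence $0\to A'\to\mathcal{V}\to I'^{-n}\Lambda\to0$, and it splits. So the $A'$-subalgebra $S'\subset R$ generated by $\mathcal{V}$ satisfies
\begin{equation}\label{eq:Sprime}
S'\simeq\Sym_{A'}(I'^{-n}\Lambda),\qquad L'S'=R.
\end{equation}
\end{parn}

\begin{parn}
\emph{The two algebras coincide.} Let $f=l+p\in\mathcal{V}$, so that $f=\mu(\gamma(f))+\delta(p)$. The first summand lies in $\cP_e$. As $n>e$, it is congruent to its constant term $\gamma(f)$ modulo $I\cP_n$. The second summand lies in $I^{-n-k}\cP_e$. Its linear part $\Theta(p)$ has coefficients in $\hI^{-n}$. Its coefficients of degree $d\geq2$ lie in $\hI^{-n-k-de}$, which is contained in $\hI^{1-dn}$ by the choice of $n$. Hence $f\in\cP_n$ and
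\[
f\equiv\gamma(f)+\Theta(p)\cdot\xi\pmod{I\cP_n}.
\]
Thus $S'\subset S_n$. Moreover, $\gamma$ induces an isomorphism $A'/I'\simeq\hA/\hI$, and $\Theta$ induces an isomorphism $I'^{-n}\Lambda/I'^{1-n}\Lambda\simeq(\hI^{-n}/\hI^{1-n})^m$. So the homomorphism of symmetric algebras
\[
S'/I'S'\longrightarrow S_n/IS_n
\]
is an isomorphism on the parts of degree at most one, and therefore is an isomorphism. In particular, $S'\cap I\cP_n=I'S'$.

Let $f\in S_n$. By \eqref{eq:Sprime} there is a least $j\geq0$ with $I'^jf\subset S'$. If $j>0$, then $I'^jf\subset S'\cap I\cP_n=I'S'$. Since $I'$ is invertible, this gives $I'^{j-1}f\subset S'$, a contradiction. So $S'=S_n$.

By \eqref{eq:Sn} and \eqref{eq:Sprime}, $Z=\Spec S_n$ is a vector bundle over both $W$ and $W'$, hence an affine bundle over both $X$ and $X'$. We have seen that $I'S_n=IS_n$, and that $A'/I'$ and $A/I$ are identified inside $S_n/IS_n$ by the given isomorphism. This is a). The complement of the divisor defined by $IS_n$ is $Z_1$, which gives b). \qed
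\end{parn}

\begin{rem}
If $U$ and $U'$ are affine spaces, then the equivalence $U\times U'$ is matched by any isomorphism of completions. So, in every dimension, a smooth affine variety which contains an affine space as a proper open subset is determined up to equivalence by its formal completion along the complement.
\end{rem}

\begin{rem}
Blow up $C\times\PP^1$ at four points of one fiber over $C$. If $C$ has positive genus, Theorem \ref{thm:main} shows that the equivalence class of the result determines these four points up to an automorphism of $\PP^1$. If $C=\PP^1$, it does not depend on them.

The bound on the Picard rank in Theorem \ref{thm:mazur} enters only through the generators of the isometry group used in \S\ref{par:proof2}. We do not know whether that theorem holds in higher rank.
\end{rem}

\end{document}
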